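\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=red, citecolor=blue}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Optimality Condition\\ for $\alpha$-Divergence Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{ui2026} characterizes optimal information acquisition under $\alpha$-divergence costs. This paper proves that characterization, for every real $\alpha$, using only one-variable calculus. Sufficiency follows from the Fenchel--Young inequality. Necessity follows from a single perturbation, which moves a little probability to one action at a rate that depends on the state. The perturbation gives the Lagrange multipliers in closed form and yields the $q$-exponential choice probabilities and the support condition together. No duality theorem, envelope theorem, or Kuhn--Tucker theorem is used. As a by-product, a choice rule is optimal if and only if it satisfies one explicit inequality for each action.
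\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the main result of \citet[Proposition~3]{ui2026}, which characterizes optimal stochastic choice when the cost of information is built from the $\alpha$-divergence. The characterization has two parts. In each state, the choice probabilities are a $q$-exponential tilt of a reference distribution, possibly with some residual mass on actions outside its support. In addition, every action in that support optimizes a certain index. At $\alpha=-1$ the cost is mutual information, and the two parts are the conditions of \citet{matejkaMckay2015} and \citet{caplinDeanLeahy2019}.

Two arguments are available. \citet{bdp2025} (henceforth BDP) treat general $f$-information costs by convex duality. As Ui explains, their theorem assumes co-finiteness and therefore covers $\alpha\le-1$. Ui covers every $\alpha$ by differentiating the value of the problem with respect to the reference distribution. This requires Danskin's theorem and a case analysis of how the multipliers behave when the support of the reference distribution changes.

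The proof here differentiates no value function. We perturb the choice rule and the reference distribution together, by mixing each with a point mass. Since the $\alpha$-divergence is subadditive and scales by an explicit formula, the cost of the perturbation has an elementary bound. The first-order term of this bound displays the multiplier in state $\theta$:
\[
\lambda_\theta=(\text{expected payoff in state }\theta)-\kappa\,\frac{1-\alpha}{2}\,(\text{divergence in state }\theta),
\]
where $\kappa$ is the unit cost of information. With these multipliers, an optimal rule attains an upper bound that comes from the Fenchel--Young inequality. Ui's two conditions are exactly the conditions for equality in that bound. The same argument applies to every $\alpha$ and to actions inside and outside the support.

The ingredients have well-known sources. The upper bound is the weak-duality half of BDP's approach, and for mutual information it is familiar from rate-distortion theory \citep{blahut1972,csiszar1974}. Mixing a distribution with a point mass is a standard variation in optimal design and mixture estimation \citep{kieferWolfowitz1960,lindsay1983}. \citet{engh2026} uses variations of the reference distribution in rational inattention with mutual information. The contribution of this paper is the joint perturbation with state-dependent rates, and the observation that it proves both conditions at once.

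Section~\ref{model} sets up the problem. Sections~\ref{integration} and~\ref{qexponential} describe the reference distribution and the statewise solutions, in terms of which the optimality condition is stated. Section~\ref{OPT} states the condition, and Section~\ref{discussion} compares the proof with earlier ones. The appendix proves every statement from the definitions.

\section{Information acquisition}\label{model}

The sets $\Theta$ of states and $A$ of actions are finite. The prior $\pi\in\Delta(\Theta)$ has full support, payoffs are $u(a,\theta)\in\R$, and $\kappa>0$. Fix $\alpha\in\R$ and put
\[
r=\frac{1-\alpha}{2},\qquad s=\frac{1+\alpha}{2},\qquad q=1+s,\qquad
\ell=\begin{cases}1/s&\text{if }\alpha>-1,\\ +\infty&\text{if }\alpha\le-1.\end{cases}
\]
Thus $r+s=1$, and $q$ is Ui's $q_\alpha$. We use the conventions $0\cdot(\pm\infty)=0$, $1/0=+\infty$, and $\log0=-\infty$.

For nonnegative vectors $p,m\in\R_+^A$, let $D_\alpha[p:m]=\sum_a d(p(a),m(a))$, where $d(0,0)=0$ and otherwise
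\[
d(y,z)=
\begin{cases}
(ry+sz-y^rz^s)/(rs)&\text{if }\alpha\ne\pm1,\\
y\log(y/z)-y+z&\text{if }\alpha=-1,\\
z\log(z/y)-z+y&\text{if }\alpha=1.
\end{cases}
\]
On probability vectors this is the usual $\alpha$-divergence. In particular, it equals $\frac{4}{1-\alpha^2}\bigl(1-\sum_ap(a)^rm(a)^s\bigr)$ when $\alpha\ne\pm1$. Writing $\varphi(t)=d(t,1)$, we have
\[
d(y,z)=z\varphi(y/z)\quad\text{for }z>0,\qquad d(y,0)=\ell y.
\]
The function $d$ vanishes when $y=z$ and is positive otherwise. Substitution in each of the three formulas for $d$ gives the scaling identity
\begin{equation}\label{scaling}
D_\alpha[\beta p:\gamma m]=\beta^r\gamma^sD_\alpha[p:m]+\gamma\,\varphi(\beta/\gamma)
\qquad\text{for }p,m\in\Delta(A)\text{ and }\beta,\gamma>0.
\end{equation}

A stochastic choice rule $P\in\Delta(A)^\Theta$ has $\alpha$-information
\begin{equation}\label{Ialpha}
I_\alpha(P)=\min_{m\in\Delta(A)}\sum_\theta\pi(\theta)D_\alpha[P_\theta:m].
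\end{equation}
The rule is \emph{optimal} if it maximizes $\sum_\theta\pi(\theta)\sum_aP_\theta(a)u(a,\theta)-\kappa I_\alpha(P)$. Define
\[
\Phi_\theta(p,m)=\sum_ap(a)u(a,\theta)-\kappa D_\alpha[p:m],\qquad
\Phi(P,m)=\sum_\theta\pi(\theta)\Phi_\theta(P_\theta,m).
\]
If $m$ attains the minimum in \eqref{Ialpha}, then $P$ is optimal if and only if $(P,m)$ maximizes $\Phi$ over $\Delta(A)^\Theta\times\Delta(A)$. A state-independent rule has zero cost, so every optimal rule has finite $\alpha$-information.

\section{\texorpdfstring{The $\alpha$-information cost}{The alpha-information cost}}\label{integration}

Let $h_\alpha[t]=t^r$ if $\alpha\ne1$ and $h_1[t]=\log t$, extended to $t\in[0,\infty]$ by continuity. For a rule $P$, put
\[
M(a)=h_\alpha^{-1}\Bigl[\sum_\theta\pi(\theta)h_\alpha[P_\theta(a)]\Bigr],\qquad Z=\sum_aM(a).
\]
Note that $Z=0$ exactly when $\alpha\ge1$ and no action is chosen in every state. The minimizer in \eqref{Ialpha} is the $\alpha$-integration of \citet{amari2007}.

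\begin{proposition}\label{amari}
If $Z>0$, then $I_\alpha(P)$ is finite and $m_\alpha^P=M/Z$ is the unique minimizer in \eqref{Ialpha}. If $Z=0$, then $I_\alpha(P)=+\infty$.
\end{proposition}

This proposition serves only to identify $m_\alpha^P$. The proof of the optimality condition uses nothing about $m_\alpha^P$ except that it is a minimizer.

\section{\texorpdfstring{The $q$-exponential family}{The q-exponential family}}\label{qexponential}

The $q$-exponential and $q$-logarithm of \citet{tsallis1988} are
\[
\exp_q(x)=\max\{1-sx,0\}^{-1/s}\in[0,\infty],\qquad \log_qt=\frac{1-t^{-s}}{s},
\]
and they are the ordinary functions when $s=0$. On $(0,\infty)$ we have $\varphi'=\log_q$, which is strictly increasing with supremum $\ell$. Also, $\exp_q(x)$ is finite exactly when $x<\ell$. For $x\in\R$, let
\[
\psi(x)=\sup_{t>0}\{xt-\varphi(t)\}.
\]
The following lemma collects the standard facts that we need about these functions. Its second part is the Fenchel--Young inequality.

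\begin{lemma}\label{onevar}
Let $x\in\R$ and $y,z\ge0$.
\begin{enumerate}
\item If $x>\ell$, then $\psi(x)=+\infty$. If $x\le\ell$, then $\psi(x)=(h_\alpha[\exp_q(x)]-1)/r$ for $\alpha\ne1$, and $\psi(x)=h_1[\exp_q(x)]$ for $\alpha=1$.
\item If $x\le\ell$, then $xy-d(y,z)\le z\psi(x)$. For $z>0$, equality holds if and only if $y=z\exp_q(x)$. For $z=0$, equality holds if and only if $y=0$ or $x=\ell$.
\item If $y',z'>0$, then $d(y+y',z+z')\le d(y,z)+d(y',z')$.
\end{enumerate}
\end{lemma}

Fix $\theta\in\Theta$ and $m\in\Delta(A)$, and write $S_m=\supp m$. The statewise problem is
\begin{equation}\label{statewise}
\max_{p\in\Delta(A)}\Phi_\theta(p,m).
\end{equation}
Given $\lambda\in\R$, put $x_a=(u(a,\theta)-\lambda)/\kappa$ and consider the following condition on $p\in\Delta(A)$:
\begin{equation}\label{qlogit}
\begin{aligned}
&p(a)=m(a)\exp_q(x_a)&&\text{for }a\in S_m,\\
&x_a\le\ell,\text{ with equality if }p(a)>0,&&\text{for }a\notin S_m.
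\end{aligned}
\end{equation}
This condition implies $x_a\le\ell$ for all $a\in A$. Let $\bar\lambda_{\theta m}$ be the value of $\lambda$ at which $\sum_{a\in S_m}m(a)\exp_q(x_a)=1$. Let $\bar\lambda^0_{\theta m}=\max_{a\notin S_m}u(a,\theta)-\kappa\ell$, which is $-\infty$ if $\alpha\le-1$ or $S_m=A$.

\begin{proposition}\label{qlogitprop}
Some $p\in\Delta(A)$ satisfies \eqref{qlogit} if and only if $\lambda=\max\{\bar\lambda_{\theta m},\bar\lambda^0_{\theta m}\}$. For this $\lambda$, the distributions satisfying \eqref{qlogit} are exactly the solutions to \eqref{statewise}.
\end{proposition}

This is Proposition~2 of \citet{ui2026}, with its cases merged. If $\bar\lambda_{\theta m}\ge\bar\lambda^0_{\theta m}$, the first line of \eqref{qlogit} uses all the mass, so the solution is unique and vanishes outside $S_m$ (Ui's cases 1 and 2(a)). Otherwise some mass is left over, and it may be divided in any way among the best actions outside $S_m$ (Ui's case 2(b)).\footnote{The same phenomenon is known as ``popping'' in robust optimization with $\phi$-divergences \citep{bayraksanLove2015}.}

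\section{Optimal stochastic choice}\label{OPT}

For $\lambda\in\R^\Theta$ and $a\in A$, define
\[
G_\lambda(a)=\sum_\theta\pi(\theta)\,\psi\!\left(\frac{u(a,\theta)-\lambda_\theta}{\kappa}\right).
\]
For a rule $P$ with finite $\alpha$-information, define $\lambda^P\in\R^\Theta$ by
\begin{equation}\label{multiplier}
\lambda_\theta^P=\sum_aP_\theta(a)u(a,\theta)-\kappa rD_\alpha[P_\theta:m_\alpha^P].
\end{equation}
The equivalence of (i) and (ii) below is Proposition~3 of \citet{ui2026}. Statement (iii) is the intermediate step in our proof.

\begin{proposition}\label{main}
Let $\alpha\in\R$, let $P$ be a stochastic choice rule with finite $\alpha$-information, and let $m=m_\alpha^P$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $P$ is optimal.
\item[(ii)] The following two conditions hold.
\begin{enumerate}
\item[1.] Each $P_\theta$ solves \eqref{statewise}; that is, it satisfies \eqref{qlogit} with the constant $\lambda_\theta=\max\{\bar\lambda_{\theta m},\bar\lambda^0_{\theta m}\}$.
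\item[2.] Every action in $\supp m$ maximizes (if $\alpha\le1$) or minimizes (if $\alpha>1$) the index
\[
\sum_\theta\pi(\theta)\,h_\alpha\!\left[\exp_q\!\left(\frac{u(b,\theta)-\lambda_\theta}{\kappa}\right)\right]
\]
over $b\in A$.
\end{enumerate}
\item[(iii)] $G_{\lambda^P}(b)\le-sI_\alpha(P)$ for every $b\in A$.
\end{enumerate}
When these statements hold, $\lambda_\theta=\lambda_\theta^P$ for every $\theta$.
\end{proposition}

Statement (iii) can be checked without solving any equation, and it does not presuppose the $q$-exponential form. At $\alpha=-1$ it reads $\sum_\theta\pi(\theta)\exp((u(b,\theta)-\lambda^P_\theta)/\kappa)\le1$. This is the inequality of \citet{caplinDeanLeahy2019}, with the normalizing constants replaced by the net payoffs that $P$ earns in each state. At $\alpha=1$, the multiplier $\lambda_\theta^P$ is simply the expected payoff in state $\theta$.

\begin{example}
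We apply (iii) to Example~1 of \citet{ui2026}. There are three equally likely states, $\alpha=3$, and $\kappa=1$. Actions $a$, $b$, and $c$ have payoff vectors $(2,1,-7)$, $(1,2,-8)$, and $(0,0,0)$. Consider the rule $P_1=(\frac12,0,\frac12)$, $P_2=(0,\frac12,\frac12)$, $P_3=(0,0,1)$, for which $m_\alpha^P=(0,0,1)$.

The expected payoffs in the three states are $(1,1,0)$ and the divergences are $(\frac12,\frac12,0)$. Since $r=-1$ and $s=2$, we get $\lambda^P=(\frac32,\frac32,0)$ and $-sI_\alpha(P)=-\frac23$. Here $\psi(x)=1-\sqrt{1-2x}$ for $x\le\frac12$, so the values of $G_{\lambda^P}$ at $a$, $b$, and $c$ are
\[
1-\frac{\sqrt2+\sqrt{15}}{3},\qquad 1-\frac{\sqrt2+\sqrt{17}}{3},\qquad -\frac23.
\]
None exceeds $-\frac23$, so $P$ is optimal.
\end{example}

\section{Discussion}\label{discussion}

\subsection{Comparison with Ui's proof}

Ui first solves the statewise problems by the Kuhn--Tucker conditions, and then maximizes the concave function $W(m)=\max_P\Phi(P,m)$. Most of the work goes into the directional derivatives of $W$. They are computed by Danskin's theorem in the interior of a segment. The multiplier is then shown to converge at the endpoint, where the support may shrink, and a further limiting argument recovers the derivative at the endpoint.

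These steps arise because the statewise problems are solved again at each perturbed $m$. Necessity does not require this, since any feasible perturbation of $P$ gives a valid inequality. We use a family of feasible perturbations indexed by rates $t\in(0,\infty)^\Theta$, and we optimize over $t$ only after the size of the perturbation has gone to zero. That optimization is the supremum defining $\psi$. It does not matter whether the supremum is attained, so a change of support needs no separate treatment.

\subsection{Comparison with BDP}

BDP obtain the multipliers from a saddle-point problem involving the conjugate of $f$. In the present setting, the right-hand side of \eqref{bound} in the appendix is the corresponding dual objective. The substantive half of a duality argument is the existence of multipliers at which the dual bound is attained. Formula \eqref{multiplier} supplies them directly, so no separation or minimax theorem is needed. The failure of co-finiteness for $\alpha>-1$ enters only through the finite value of $\ell$ in Lemma~\ref{onevar}.

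\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{amari}}

We use the decomposition of \citet{sibson1969}. Suppose that $Z>0$, and let $\mu=M/Z$. By the definition of $M$, for every $m\in\Delta(A)$,
\[
\sum_\theta\pi(\theta)D_\alpha[P_\theta:m]=Z^rD_\alpha[\mu:m]+
\begin{cases}
(1-Z^r)/(rs)&\text{if }\alpha\ne\pm1,\\
\sum_\theta\pi(\theta)D_{-1}[P_\theta:\mu]&\text{if }\alpha=-1,\\
-\log Z&\text{if }\alpha=1.
\end{cases}
\]
The last term is finite and does not depend on $m$. The first term is zero at $m=\mu$ and positive elsewhere. If $Z=0$, then $\alpha\ge1$, and for every $m$ there are $a$ and $\theta$ with $P_\theta(a)=0<m(a)$. The divergence in that state is infinite.\qed

\subsection{Proof of Lemma \ref{onevar}}

The function $g(t)=xt-\varphi(t)$ is continuous from $[0,\infty)$ to $[-\infty,\infty)$, and $g'(t)=x-\log_qt$ for $t>0$. If $x>\ell$, then $g'\ge x-\ell>0$, so $\psi(x)=+\infty$. If $x\le\ell$, then $g$ strictly increases up to $\tau=\exp_q(x)\in[0,\infty]$ and strictly decreases afterward. Hence $\psi(x)=g(\tau)$, read as a limit if $\tau=\infty$.

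For $0<\tau<\infty$, we have $g(\tau)=\tau\log_q\tau-\varphi(\tau)$. This equals $(\tau^r-1)/r$, or $\log\tau$ if $r=0$, because both sides vanish at $1$ and have derivative $\tau^{-s}$. The formula also holds at the endpoints. If $\tau=0$, then $s<0$ and $g(0)=-1/r$. If $\tau=\infty$, then $x=1/s$, and $g(t)$ equals $(t^r-s)/(rs)$, or $1+\log t$ if $r=0$. Its limit is $+\infty$ for $r\ge0$ and $-1/r$ for $r<0$. This proves Part~1.

For $z>0$, Part~2 says that $g(y/z)\le\psi(x)$, with equality exactly when $y/z=\tau$. For $z=0$, it says that $(x-\ell)y\le0$, and the equality cases are as stated.

For Part~3, take $x=\log_q\frac{y+y'}{z+z'}<\ell$. By Part~2 and its equality case,
\[
d(y+y',z+z')=[xy-z\psi(x)]+[xy'-z'\psi(x)]\le d(y,z)+d(y',z').\qed
\]

\subsection{Proof of Proposition \ref{qlogitprop}}

The function $T(\lambda)=\sum_{a\in S_m}m(a)\exp_q(x_a)$ decreases continuously from $+\infty$ to $0$, and it decreases strictly wherever it is positive and finite. So $\bar\lambda_{\theta m}$ is well defined. Some $p\in\Delta(A)$ satisfies \eqref{qlogit} if and only if three things hold:
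\begin{itemize}
\item $T(\lambda)\le1$, that is, $\lambda\ge\bar\lambda_{\theta m}$;
\item $x_a\le\ell$ outside $S_m$, that is, $\lambda\ge\bar\lambda^0_{\theta m}$;
\item either $T(\lambda)=1$ or $x_a=\ell$ for some $a\notin S_m$, that is, one of these two inequalities is an equality.
\end{itemize}
Together they say that $\lambda=\max\{\bar\lambda_{\theta m},\bar\lambda^0_{\theta m}\}$.

Now let $\lambda$ be any number with $x_a\le\ell$ for all $a$. By Part~2 of Lemma~\ref{onevar}, every $p\in\Delta(A)$ satisfies
\begin{equation}\label{statebound}
\Phi_\theta(p,m)=\lambda+\kappa\sum_a\bigl[x_ap(a)-d(p(a),m(a))\bigr]\le\lambda+\kappa\sum_am(a)\psi(x_a),
\end{equation}
with equality if and only if \eqref{qlogit} holds.\footnote{No term on the left is $+\infty$ and no term on the right is $-\infty$. Hence equality of the sums forces every term to be finite and forces equality term by term. The same remark applies to the sum over states in \eqref{bound}.} For $\lambda=\max\{\bar\lambda_{\theta m},\bar\lambda^0_{\theta m}\}$, this bound is attained and does not depend on $p$. So the maximizers are the distributions satisfying \eqref{qlogit}.\qed

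\subsection{Proof of Proposition \ref{main}}

Call $\lambda\in\R^\Theta$ \emph{admissible} if $(u(a,\theta)-\lambda_\theta)/\kappa\le\ell$ for all $a$ and $\theta$. For admissible $\lambda$, averaging \eqref{statebound} over states gives, for every rule $Q$ and every $n\in\Delta(A)$,
\begin{equation}\label{bound}
\Phi(Q,n)\le\sum_\theta\pi(\theta)\lambda_\theta+\kappa\sum_an(a)G_\lambda(a)
\le\sum_\theta\pi(\theta)\lambda_\theta+\kappa\max_bG_\lambda(b).
\end{equation}
At $(Q,n)=(P,m)$, both inequalities are equalities if and only if each $P_\theta$ satisfies \eqref{qlogit} with the constant $\lambda_\theta$ and every action in $\supp m$ maximizes $G_\lambda$. By Proposition~\ref{qlogitprop}, the first requirement says that condition~1 holds and that $\lambda$ is its vector of constants. By Part~1 of Lemma~\ref{onevar}, $G_\lambda$ is an affine function of the index in condition~2, increasing if $\alpha\le1$ and decreasing if $\alpha>1$. So the second requirement is condition~2. Therefore (ii) holds if and only if \eqref{bound} holds with equality at $(P,m)$ for some admissible $\lambda$.

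\paragraph{(ii) implies (i).}
The right-hand side of \eqref{bound} does not depend on $(Q,n)$. Since $(P,m)$ attains it, $(P,m)$ maximizes $\Phi$.

\paragraph{(i) implies (iii).}
Write $D_\theta=D_\alpha[P_\theta:m]$, which is finite, and $U_\theta=\sum_aP_\theta(a)u(a,\theta)$. Fix $b\in A$ and $t\in(0,\infty)^\Theta$, and let $\delta_b$ be the point mass at $b$. For small $\eps>0$, define probability vectors
\[
Q_\theta=(1-\eps t_\theta)P_\theta+\eps t_\theta\delta_b,\qquad n=(1-\eps)m+\eps\delta_b.
\]
The expected payoff in state $\theta$ changes by $\eps t_\theta(u(b,\theta)-U_\theta)$. To bound the cost, apply Part~3 of Lemma~\ref{onevar} in coordinate $b$, then \eqref{scaling}, and then $\varphi(1)=\varphi'(1)=0$:
\begin{align*}
D_\alpha[Q_\theta:n]
&\le D_\alpha[(1-\eps t_\theta)P_\theta:(1-\eps)m]+\eps\varphi(t_\theta)\\
&=(1-\eps t_\theta)^r(1-\eps)^sD_\theta+(1-\eps)\,\varphi\!\left(\frac{1-\eps t_\theta}{1-\eps}\right)+\eps\varphi(t_\theta)\\
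&=D_\theta+\eps\bigl[\varphi(t_\theta)-(rt_\theta+s)D_\theta\bigr]+o(\eps).
\end{align*}
Since $(P,m)$ maximizes $\Phi$ and $\lambda_\theta^P=U_\theta-\kappa rD_\theta$,
\[
0\ge\frac{\Phi(Q,n)-\Phi(P,m)}{\kappa\eps}
\ge\sum_\theta\pi(\theta)\left[t_\theta\,\frac{u(b,\theta)-\lambda_\theta^P}{\kappa}-\varphi(t_\theta)\right]+sI_\alpha(P)+o(1).
\]
Let $\eps\downarrow0$, and then take the supremum over each $t_\theta>0$. This gives $G_{\lambda^P}(b)+sI_\alpha(P)\le0$.

\paragraph{(iii) implies (ii).}
Since $G_{\lambda^P}$ is finite and $\pi$ has full support, Part~1 of Lemma~\ref{onevar} shows that $\lambda^P$ is admissible. By (iii) and $r+s=1$, the right-hand side of \eqref{bound} at $\lambda=\lambda^P$ is at most
\[
\sum_\theta\pi(\theta)\lambda_\theta^P-\kappa sI_\alpha(P)=\Phi(P,m).
\]
Hence \eqref{bound} holds with equality at $(P,m)$. This proves (ii), with $\lambda_\theta=\lambda_\theta^P$.\qed

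\end{document}
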